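\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\alg}{\textsc{OaRC}}
\newcommand{\gap}{\textsc{SubOpt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\gs}{\gamma^\star}
\newcommand{\cmax}{c_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Counting Proof of Near-Optimal Scheduling with\\ Uncertain and Evolving Holding Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

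\begin{abstract}
When the cost of keeping a job waiting changes at random, a scheduler must weigh serving the job now against seeing how it develops. Gocmen, Lykouris, Sinha, and Weng proposed an index algorithm for this problem, \textsc{Opportunity-adjusted Remaining Cost} (\alg). They bounded its suboptimality gap by $1930\,\cmax\theta^{-3.5}\ln^2(73NL)\sqrt N$, where $N$ is the system size, $\cmax$ the largest holding cost, $\theta$ the smallest abandonment probability, and $L$ the depth of the tree of job states. We give a short and elementary proof of the stronger bound $\cmax\theta^{-1}\sqrt N$. The proof rests on one counting inequality, applied to two sets of states, and on one variance calculation. It needs no fluid equilibrium, linear programming duality, stationary distribution, or tail bound. It holds for every finite job chain with $\theta>0$ and for every way of breaking ties.
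\end{abstract}

\section{Introduction}\label{sec:intro}

A post that awaits review on a social media platform does harm in proportion to its views, and its future views become clear only gradually. Motivated by this application, Gocmen, Lykouris, Sinha, and Weng \cite{GLSW} study a queue in which the holding cost of each job is driven by a Markov chain. Their algorithm, \alg, puts a price on service and ranks jobs by the cost of postponing them at that price. Their main theorem states that \alg\ is within $\tilde O(\sqrt N)$ of optimal in a system of size $N$, however many states a job can have.

The proof in \cite{GLSW}, which is the only one we know of, takes about twenty lemmas. It builds a fluid equilibrium with six types of states and certifies its optimality by linear programming duality. It then shows that the stationary queue stays near this equilibrium, through a state space collapse argument and a new tail bound for Lyapunov functions. Much of this effort addresses a feedback effect: a shortage or surplus of servers today changes which jobs compete for servers tomorrow. This leads to the question of the present paper:
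\begin{center}
\emph{Can the cost of \alg\ be bounded without locating the steady state of the queue?}
\end{center}

\subsection{Methodological contributions}

\paragraph{Guarantee.} We answer the question affirmatively. For the same model and algorithm, Theorem~\ref{thm:main} bounds the suboptimality gap by $\cmax\theta^{-1}\sqrt N$ for every $N$. This implies the main theorem of \cite{GLSW}, removes its logarithmic factors, and improves $\theta^{-3.5}$ to $\theta^{-1}$.

\paragraph{Analysis.} The proof has three components, all proved in full in Section~\ref{sec:analysis}. First, flow balance (Lemma~\ref{lem:balance}) writes the cost of any algorithm as a fixed lower bound plus two losses. One loss comes from capacity that is idle or spent on jobs with index below the price. The other comes from postponing jobs with index above the price. Second, the first-order conditions for the price (Lemma~\ref{lem:price}) say that capacity suffices for the jobs that reach an index above the price. If the price is positive, they also say that the jobs that reach an index at least the price suffice to fill the capacity. Third, a counting inequality (Lemma~\ref{lem:count}) turns each of these two facts into an $O(\sqrt N)$ bound on the corresponding loss.

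The third component is what replaces the steady-state analysis. Given a set $\cX$ of high-priority states, we count the served jobs that were in $\cX$ \emph{or would have entered it later}. Serving a job early removes it from the future supply of $\cX$, but the job stays in this count. The feedback effect therefore cancels, and what remains is a comparison of two independent random variables that do not depend on the algorithm.

\subsection{Related work}\label{sec:related}

\noindent\textbf{The original analysis.} The model, the algorithm, and the $\tilde O(\sqrt N)$ guarantee are due to \cite{GLSW}. We invoke none of their lemmas, but we reuse several of their ideas. Our two losses regroup the complementary slackness terms in their Appendices D.5 and E. They evaluate those terms at fluid solutions, while we evaluate them in the stochastic system. Lemma~\ref{lem:price}(ii) appears in their Appendix D.5 in the language of top sets, and their drift argument also uses abandonment to limit the backlog. The device of letting served jobs continue to evolve comes from their Appendix D.6, where it bounds queue lengths from above. We use it to bound service from below. Their analysis also yields results that we do not reprove, such as high-probability backlog bounds and the fluid equilibrium of an arbitrary priority rule.

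\paragraph{Restless bandits.} Replacing a capacity constraint by a price goes back to Whittle \cite{Whittle}. Over a finite horizon, Brown and Smith \cite{BS} obtain an $O(\sqrt N)$ gap for Lagrangian index policies. For long-run averages, the usual analyses of index policies assume that the fluid dynamics have a global attractor \cite{WW,Verloop}; see \cite{Gurushankar} for a recent example. Hong, Xie, Chen, and Wang \cite{HXCW} avoid this assumption with a policy that follows simulated trajectories. Our fictitious trajectories appear only in the proof.

\paragraph{Conservation laws.} Lemma~\ref{lem:count} says that giving priority to a set of states nearly maximizes a weighted throughput associated with that set. Exact laws of this kind underlie the approach of Bertsimas and Ni\~no-Mora \cite{BNM} to index policies. Glazebrook and Ni\~no-Mora \cite{GNM} use approximate ones to bound the suboptimality of Klimov's rule with parallel servers. Our proof follows that general pattern. In their models jobs change class upon service, whereas here they change state while waiting, so a different law is needed.

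\section{Model}\label{sec:model}

\paragraph{Job states.} A job has a state in a finite set $\cS$ and starts in a state $\rt$. In state $i$ its holding cost is $c(i)\in[0,\cmax]$. If left waiting, it moves to state $k$ with probability $P(i,k)$ and abandons with the remaining probability. We assume that $\sum_k P(i,k)\le 1-\theta$ for all $i$, where $\theta\in(0,1]$. The model of \cite{GLSW} is the special case in which costs are positive and the transitions form a tree with root $\rt$ and $L$ levels.

\paragraph{The queueing system.} Fix an integer $N\ge1$ and rates $\lambda,\mu\in(0,1)$. The queue starts empty, and each period $t=1,2,\ldots$ has four steps.
\begin{enumerate}
\item \emph{Capacity.} The algorithm observes a number $R(t)\sim\mathrm{Bin}(N,\mu)$ of servers.
\item \emph{Service.} It removes at most $R(t)$ jobs from the queue.
\item \emph{Cost and transition.} Every other job pays its holding cost and then moves or abandons.
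\item \emph{Arrivals.} A $\mathrm{Bin}(N,\lambda)$ number of jobs join the queue in state $\rt$.
\end{enumerate}
Capacities, arrivals, and the trajectories of different jobs are independent. An algorithm is \emph{feasible} if its decisions depend only on the model parameters, the history so far, and independent random choices. Let $Q_i(t)$ be the number of state-$i$ jobs at the start of period $t$. Of these, $R_i(t)$ are served and $Z_i(t)=Q_i(t)-R_i(t)$ are left waiting.

\paragraph{Objective.} The cost and the suboptimality gap of a feasible algorithm $\cA$ are
\[
C(\cA)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\sum_{i\in\cS}c(i)\,\E Z_i(t),
\qquad
\gap(\cA)=C(\cA)-\inf_{\cA'\text{ feasible}}C(\cA').
\]

\paragraph{Notation.} For functions $f,g$ on $\cS$, write $\ip fg=\sum_i f(i)g(i)$ and $(Pf)(i)=\sum_kP(i,k)f(k)$. Inequalities between functions are pointwise. For $\cX\subseteq\cS$, let $\one_\cX$ be its indicator. Let $h_\cX(i)$ be the probability that a job that starts in state $i$ and is never served visits $\cX$, where the starting state counts as a visit. Then $h_\cX=1$ on $\cX$, and $h_\cX=Ph_\cX$ outside $\cX$. Since $Ph_\cX\le1-\theta$,
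\begin{equation}\label{eq:hit}
h_\cX-Ph_\cX\ \ge\ \theta\,\one_\cX .
\end{equation}

\section{Markovian Ski-Rental, the Algorithm, and Its Guarantee}\label{sec:algorithm}

Suppose that a single job can be served at any time for a price $\gamma\ge0$. This stopping problem is called Markovian ski-rental in \cite{GLSW}. Its value $V_\gamma$ and its cost of postponement $I_\gamma$ solve
\begin{equation}\label{eq:bellman}
V_\gamma=\min\{\gamma,I_\gamma\},\qquad I_\gamma=c+PV_\gamma .
\end{equation}
The solution exists and is unique because $P$ is a contraction in the maximum norm. The algorithm \alg\ chooses any
\begin{equation}\label{eq:price}
\gs\in\operatorname*{arg\,min}_{\gamma\ge0}\ \{\mu\gamma-\lambda V_\gamma(\rt)\}.
\end{equation}
We abbreviate $V=V_{\gs}$ and $I=I_{\gs}$, and call $I(i)$ the \emph{index} of state $i$. In each period, \alg\ serves jobs in decreasing order of index until it runs out of servers or jobs. Ties may be broken in any feasible way.

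\begin{theorem}\label{thm:main}
For every system size $N$,
\[
\gap(\alg)\ \le\ \frac{\cmax}{2\theta}\sqrt{(\lambda+\mu)N}\ \le\ \frac{\cmax}{\theta}\sqrt N .
\]
\end{theorem}

Since $\theta\le1$ and $\ln(73NL)\ge1$, this implies the bound $1930\,\cmax\theta^{-3.5}\ln^2(73NL)\sqrt N$ of \cite{GLSW}. Appendix~\ref{app:robust} extends the theorem to estimated indices.

\section{Analysis}\label{sec:analysis}

Section~\ref{sec:rates} records the flow balance that every algorithm satisfies. Section~\ref{sec:proof} states the other two lemmas and derives Theorem~\ref{thm:main}. Sections~\ref{sec:price} and~\ref{sec:count} prove those lemmas.

\subsection{Long-run rates of feasible algorithms}\label{sec:rates}

Fix a feasible algorithm $\cA$. A waiting job survives a period with probability at most $1-\theta$, so by induction the expected queue length never exceeds $N\lambda/\theta$. We can thus choose horizons $T_n\to\infty$ along which the average cost tends to $C(\cA)$ and the limits
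\[
\nu(i)=\lim_{n}\frac1{T_n}\sum_{t=1}^{T_n}\E R_i(t),\qquad
z(i)=\lim_{n}\frac1{T_n}\sum_{t=1}^{T_n}\E Z_i(t)
\]
exist for all $i$. We call $(\nu,z)$ the \emph{rates} of $\cA$. They are nonnegative and satisfy $C(\cA)=\ip zc$ and $\ip\nu{\one_\cS}\le N\mu$.

\begin{lemma}\label{lem:balance}
For every $f\colon\cS\to\mathbb R$, we have $\ip\nu f+\ip z{f-Pf}=N\lambda f(\rt)$.
\end{lemma}
\begin{proof}
The dynamics give $\sum_if(i)\,\E Q_i(t+1)=N\lambda f(\rt)+\sum_i(Pf)(i)\,\E Z_i(t)$. Average over $t\le T_n$. Since $\E Q_i(t)$ is bounded, shifting $t$ by one does not affect the limit, so $\ip{\nu+z}f=N\lambda f(\rt)+\ip z{Pf}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof involves only two sets of states and one error term:
\[
\cH=\{i: I(i)>\gs\},\qquad \cG=\{i: I(i)\ge\gs\},\qquad \sigma=\tfrac12\sqrt{(\lambda+\mu)N}.
\]
The first lemma below concerns a single job.

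\begin{lemma}\label{lem:price}
\textnormal{(i)} $V\ge\gs h_\cG$.\quad \textnormal{(ii)} $\lambda h_\cH(\rt)\le\mu$.\quad \textnormal{(iii)} If $\gs>0$, then $\lambda h_\cG(\rt)\ge\mu$.
\end{lemma}

Say that an algorithm \emph{prioritizes} $\cX\subseteq\cS$ if, in every period, it serves $\min\{\sum_{i\in\cX}Q_i(t),R(t)\}$ jobs with states in $\cX$. By definition, \alg\ prioritizes both $\cH$ and $\cG$. The next lemma contains all of the queueing analysis.

\begin{lemma}\label{lem:count}
If a feasible algorithm prioritizes $\cX$, then $\ip\nu{h_\cX}\ge N\min\{\lambda h_\cX(\rt),\mu\}-\sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $c=(I-V)+(V-PV)$ and apply Lemma~\ref{lem:balance} with $f=V$. For every feasible algorithm $\cA$,
\begin{equation}\label{eq:decomp}
C(\cA)=N\bigl(\lambda V(\rt)-\mu\gs\bigr)
+\underbrace{N\mu\gs-\ip\nu V}_{\text{capacity loss}}
+\underbrace{\ip z{I-V}}_{\text{delay loss}} .
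\end{equation}
The first term does not depend on $\cA$. Both losses are nonnegative, because $V\le\gs$, $\ip\nu{\one_\cS}\le N\mu$, and $V\le I$. Hence $\gap(\alg)$ is at most the sum of the two losses of \alg. From now on, $(\nu,z)$ are the rates of \alg.

\emph{Capacity loss.} Lemma~\ref{lem:price}(i) gives the first inequality in
\[
\ip\nu V\ \ge\ \gs\ip\nu{h_\cG}\ \ge\ \gs(N\mu-\sigma).
\]
The second is trivial if $\gs=0$, and otherwise follows from Lemma~\ref{lem:count} and Lemma~\ref{lem:price}(iii). So the capacity loss is at most $\gs\sigma$.

\emph{Delay loss.} By \eqref{eq:hit}, Lemma~\ref{lem:balance}, and Lemma~\ref{lem:count} together with Lemma~\ref{lem:price}(ii), in that order,
\begin{equation}\label{eq:backlog}
\theta\ip z{\one_\cH}\ \le\ \ip z{h_\cH-Ph_\cH}\ =\ N\lambda h_\cH(\rt)-\ip\nu{h_\cH}\ \le\ \sigma .
\end{equation}
The function $I-V$ equals $I-\gs$ on $\cH$ and vanishes elsewhere. Since $PV\le(1-\theta)\gs$, we have $I-\gs\le\cmax-\theta\gs$. The right side is nonnegative: either $\gs=0$, or Lemma~\ref{lem:price}(iii) shows that $\cG$ contains a state, and at that state $I-\gs\ge0$. By \eqref{eq:backlog}, the delay loss is at most $(\cmax/\theta-\gs)\sigma$.

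The two bounds add up to $\cmax\sigma/\theta$.
\end{proof}

\begin{remark}
The proof applies to every feasible algorithm that prioritizes $\cH$ and $\cG$. This includes the Gittins-index algorithm of \cite{GLSW}, which is shown in their Appendix F to rank states accordingly.
\end{remark}

\subsection{First-order conditions for the price (Lemma~\ref{lem:price})}\label{sec:price}

The argument is the standard perturbation of a Lagrange multiplier. We use a minimum principle:
\begin{equation}\label{eq:min}
\text{if $d\ge0$ on $\cX$ and $d\ge Pd$ outside $\cX$, then $d\ge0$ on $\cS$.}
\end{equation}
Indeed, a negative minimum $m$ of $d$ would be attained outside $\cX$, giving $m\ge(1-\theta)m>m$.

\begin{proof}[Proof of Lemma~\ref{lem:price}]
Let $a_\cX(i)\in[0,\cmax/\theta]$ be the expected holding cost that an unserved job starting from $i$ pays before it visits $\cX$ or abandons. For every $\gamma\ge0$ and $\cX\subseteq\cS$,
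\begin{equation}\label{eq:stop}
V_\gamma\le a_\cX+\gamma h_\cX,\qquad\text{with equality for }\cX=\cX_\gamma:=\{i:I_\gamma(i)\ge\gamma\}.
\end{equation}
To see this, let $d=a_\cX+\gamma h_\cX-V_\gamma$. By \eqref{eq:bellman}, $d\ge0$ on $\cX$ and $d\ge Pd$ outside $\cX$, and both are equalities when $\cX=\cX_\gamma$. Apply \eqref{eq:min} to $d$, and in the equality case also to $-d$.

Since $\cX_{\gs}=\cG$, part (i) follows from \eqref{eq:stop}. Also by \eqref{eq:stop}, each $V_\gamma(i)$ is a minimum of finitely many affine functions of $\gamma$, and it is at most $a_\emptyset(i)$. So $V_\gamma$ and $I_\gamma$ are continuous and bounded in $\gamma$, and in particular the minimum in \eqref{eq:price} is attained. By continuity, $\cH\subseteq\cX_\gamma\subseteq\cG$ for all $\gamma\ge0$ close enough to $\gs$. For such $\gamma$,
\[
\mu(\gamma-\gs)\ \ge\ \lambda\bigl(V_\gamma(\rt)-V_{\gs}(\rt)\bigr)\ \ge\ \lambda(\gamma-\gs)\,h_{\cX_\gamma}(\rt).
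\]
The first inequality is \eqref{eq:price}. The second applies \eqref{eq:stop} with the set $\cX_\gamma$ at both prices. Taking $\gamma>\gs$ gives $\mu\ge\lambda h_{\cX_\gamma}(\rt)\ge\lambda h_\cH(\rt)$. If $\gs>0$, taking $\gamma<\gs$ gives $\mu\le\lambda h_{\cX_\gamma}(\rt)\le\lambda h_\cG(\rt)$.
\end{proof}

\subsection{Technical crux: counting the served jobs (Lemma~\ref{lem:count})}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Generate the arrivals of each period from $N$ slots, each of which independently holds a job with probability $\lambda$. Give every job an independent trajectory of the chain $P$, which runs until abandonment even if the job is served earlier. Define
\begin{itemize}
\item $Y(t)$: the number of jobs, served or not, whose trajectory visits $\cX$ for the first time in period~$t$;
\item $K(T)$: the number of jobs served in periods $1,\ldots,T$ whose trajectory visits $\cX$ in or after the period of their service.
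\end{itemize}

\emph{Counting.} We claim that on every sample path,
\begin{equation}\label{eq:count}
K(T)\ \ge\ \sum_{t=1}^T\min\{Y(t),R(t)\}.
\end{equation}
Among the $Y(t)$ jobs that first visit $\cX$ in period $t$, let $D(t)$ be the number served before period $t$. The other $Y(t)-D(t)$ are in the queue with states in $\cX$. Let $M(t)$ be the number of jobs served in period $t$ with states in $\cX$. Since the algorithm prioritizes $\cX$,
\[
M(t)\ \ge\ \min\{Y(t)-D(t),R(t)\}\ \ge\ \min\{Y(t),R(t)\}-D(t).
\]
Every job counted in $\sum_{t\le T}(M(t)+D(t))$ is also counted in $K(T)$. No job is counted twice: it has only one service period and one first visit, and it can contribute to $M$ only if served while in $\cX$, and to $D$ only if served before its first visit. Summing over $t$ proves \eqref{eq:count}.

\emph{The left side of \eqref{eq:count}.} A feasible algorithm does not see future transitions. So, given the history up to its service, a job served in state $i$ contributes to $K(T)$ with probability $h_\cX(i)$. Thus
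\[
\E K(T)=\sum_{t=1}^T\sum_{i\in\cS}h_\cX(i)\,\E R_i(t),\qquad\text{and so}\qquad \frac{\E K(T_n)}{T_n}\to\ip\nu{h_\cX}.
\]

\emph{The right side of \eqref{eq:count}.} The variable $Y(t)$ is independent of $R(t)$ and is a sum of independent indicators, one for each slot of periods $1,\ldots,t-1$. Summing over these slots, for $t\ge2$,
\[
\E Y(t)=N\lambda\Pr\{\text{the chain started at $\rt$ visits $\cX$ within $t-2$ transitions}\}.
\]
Therefore $\E Y(t)\to N\lambda h_\cX(\rt)$, and $\Var Y(t)\le\E Y(t)\le N\lambda$. As $\Var R(t)\le N\mu$, we get $\Var(Y(t)-R(t))\le4\sigma^2$. The triangle and Cauchy--Schwarz inequalities then give $\E|Y(t)-R(t)|\le|\E Y(t)-N\mu|+2\sigma$. Using $\min\{x,y\}=\frac12(x+y-|x-y|)$,
\[
\E\min\{Y(t),R(t)\}\ \ge\ \min\{\E Y(t),N\mu\}-\sigma\ \xrightarrow[t\to\infty]{}\ N\min\{\lambda h_\cX(\rt),\mu\}-\sigma .
\]
Take expectations in \eqref{eq:count} with $T=T_n$, divide by $T_n$, and let $n\to\infty$.
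\end{proof}

\section{Conclusion}\label{sec:conclusion}

The guarantee for \alg\ reduces to a single fact about priorities. Once early services are credited to the set of states that the jobs would have reached, a prioritized set loses at most $\sigma$ services per period to randomness. Applying this fact on the two sides of the price gives the bound $\cmax\theta^{-1}\sqrt N$.

We leave two questions open. First, we have not determined whether the factor $\theta^{-1}$ is necessary. Second, inequality \eqref{eq:count} holds for arbitrary arrival and capacity sequences, so it may help with the non-stationary systems proposed in \cite{GLSW}, where the price would have to vary over time.

\appendix

\section{Guarantee for Estimated Indices}\label{app:robust}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the same three lemmas also recover the robustness guarantee in Appendix E of \cite{GLSW}, which adds $4\varepsilon N/\theta$ to the gap when the indices have error $\varepsilon$.

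\begin{proposition}
Suppose that $|\hat I(i)-I(i)|\le\varepsilon$ for all $i$. The algorithm that serves jobs in decreasing order of $\hat I$ has suboptimality gap at most $\cmax\sigma/\theta+2\varepsilon(\mu+\lambda/\theta)N$.
\end{proposition}

\begin{proof}
The algorithm prioritizes the sets
\[
\cH'=\{i:\hat I(i)>\gs+\varepsilon\}\subseteq\cH
\qquad\text{and}\qquad
\cG'=\{i:\hat I(i)\ge\gs-\varepsilon\}\supseteq\cG .
\]
By these inclusions, parts (ii) and (iii) of Lemma~\ref{lem:price} hold for $\cH'$ and $\cG'$. We bound the two losses in \eqref{eq:decomp}.

On $\cG'$ we have $V\ge\gs-2\varepsilon$, and outside $\cG'$ we have $V=I\ge PV$. Applying \eqref{eq:min} to $V-(\gs-2\varepsilon)h_{\cG'}$ gives $V\ge(\gs-2\varepsilon)h_{\cG'}$. Lemma~\ref{lem:count} and $\ip\nu{h_{\cG'}}\le N\mu$ then give $\ip\nu V\ge\gs(N\mu-\sigma)-2\varepsilon N\mu$. So the capacity loss is at most $\gs\sigma+2\varepsilon N\mu$.

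Inequality \eqref{eq:backlog} holds with $\cH'$ in place of $\cH$. Outside $\cH'$ we have $I-V\le2\varepsilon$, and $\ip z{\one_\cS}\le N\lambda/\theta$. So the delay loss is at most $(\cmax/\theta-\gs)\sigma+2\varepsilon N\lambda/\theta$. Adding the two bounds completes the proof.
\end{proof}

\end{document}
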